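\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\poly}{\mathcal{P}(\Z^d)}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OL}{\operatorname{L}}
\newcommand{\OZ}{\operatorname{Z}}
\newcommand{\conv}{\operatorname{conv}}

\title[Positivity of Ehrhart tensor polynomials]{Positivity of Ehrhart tensor polynomials in every dimension and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
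\keywords{Ehrhart tensor polynomial, sums of squares, $f^\ast$-vector, combinatorial positivity, discrete Hadwiger theorem}
\subjclass[2020]{05A15, 15A69, 52B20, 52B45}

\begin{document}

\begin{abstract}
Berg, Jochemko and Silverstein proved a matrix version of Stanley's Nonnegativity Theorem for lattice polygons and asked what remains true in higher dimension and rank. In the $h^\ast$-basis, positivity is known to fail. We prove that it holds without restriction in the basis $\binom ni$: for every lattice polytope and every positive even rank, the coefficients of the Ehrhart tensor polynomial in this basis are sums of squares and are monotone under inclusion. We then determine all linear inequalities that hold for relatively open lattice polytopes in all positive even ranks, and we obtain a discrete Hadwiger theorem for matrix valuations. We also prove a lower bound theorem of Hibi type in this basis and disprove its conjectured counterpart in the $h^\ast$-basis.
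\end{abstract}

\maketitle

\section{Introduction}

The Ehrhart polynomial of a lattice polytope can have negative coefficients, and much of Ehrhart theory rests on changes of basis that remove the signs. Stanley \cite{St80,St93} proved that the coefficients in the $h^\ast$-basis are nonnegative and monotone under inclusion. Breuer \cite{Breuer} proved that the coefficients in the $f^\ast$-basis $\binom{n-1}{i}$ are nonnegative for every disjoint union of relatively open lattice simplices, convex or not. Building on this, Jochemko and Sanyal \cite{JS} obtained a discrete analogue of Hadwiger's characterization theorem. This article develops such a positivity theory for tensors.

Let $\poly$ be the family of \textbf{lattice polytopes} in $\R^d$ and let $\TT^r$ be the space of symmetric tensors of rank $r$ on $\R^d$. The \textbf{discrete moment tensor} of a bounded set $X\subset\R^d$ is
\[
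\OL^r(X)\ =\ \sum_{x\in X\cap\Z^d}x^r .
\]
It goes back to B\"or\"oczky and Ludwig \cite{BL}. Ludwig and Silverstein \cite{LS} showed that, for $P\in\poly$, the function $n\mapsto\OL^r(nP)$ is a polynomial of degree at most $\dim P+r$, the \textbf{Ehrhart tensor polynomial}. For $P$ of dimension $d$, Berg, Jochemko and Silverstein \cite{BJS} defined the \textbf{$h^r$-tensors} by
\begin{equation}\label{eq:h}
\sum_{n\ge0}\OL^r(nP)\,t^n\ =\ \frac{h^r_P(t)}{(1-t)^{d+r+1}},\qquad h^r_P(t)\ =\ \sum_{i=0}^{d+r}h_i^r(P)\,t^i .
\end{equation}
They proved that the $h^2$-tensors of lattice polygons are positive semidefinite and conjectured the same in all dimensions. They also conjectured a matrix version of Hibi's Lower Bound Theorem \cite{Hibi}, and they asked which inequalities of Ehrhart theory extend to higher rank \cite[Conjectures 6.1 and 6.2, Question 6.3]{BJS}.

Bajo, Davis, De Loera, Garber, Garz\'on Mora, Jochemko and Yu \cite{Bajo} refuted the first conjecture in dimension $20$. Their positive results concern the scalar polynomial obtained by evaluating $h^r_P(t)$ at a vector $v$. Its coefficients are nonnegative if $x\cdot v\ge0$ on all of $P$. For even $r$ and arbitrary $v$, its \emph{values} at $t\ge0$ are nonnegative. Hwang, Whidden and Yu \cite{HWY} studied the signs that occur and showed that they become constant for large dilates of a fixed polytope. To our knowledge, no coefficientwise positivity theorem was known that covers all dimensions and all even ranks.

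We prove such a theorem. For $r\ge1$ the Ehrhart tensor polynomial vanishes at $n=0$, and we define the \textbf{$f^r$-tensors} by
\[
\OL^r(nP)\ =\ \sum_{i=1}^{\dim P+r}f_i^r(P)\binom ni .
\]
The same definition applies to the relative interior $P^o$. A tensor of even rank $r$ is a \textbf{sum of squares} if it equals $T_1^2+\dots+T_m^2$ with $T_j\in\TT^{r/2}$. Such a tensor is positive semidefinite.

\begin{thm*}
Let $r\ge2$ be even and let $Q\subseteq P$ be lattice polytopes of any dimensions. Then $f_i^r(P)$, $f_i^r(P^o)$ and $f_i^r(P)-f_i^r(Q)$ are sums of squares for all $i$.
\end{thm*}

In other words, all forward differences of the sequence $\sum_{x\in nP\cap\Z^d}(x\cdot v)^r$ are nonnegative. The difficulty is that the hyperplane $x\cdot v=0$ may cut $P$ into pieces that are not lattice polytopes, so the counting arguments of Stanley and Breuer do not apply. In Section~\ref{sec:f} we replace them by a Jensen inequality for generating functions, whose error term has the same form as the original series but a rank smaller by two. The theorem follows in Section~\ref{sec:pos} by induction on the rank (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

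The change of basis is essential. Positivity of the $h^r$-tensors is the stronger property when it holds, so our theorem does not contain the planar result of \cite{BJS}. In general, however, it cannot be restored even by a fixed dilation (Example~\ref{ex:dilate}). In the new basis we also obtain a lower bound theorem of Hibi type, $f_i^r(P)\succeq f_1^r(P)$ for $1\le i\le\dim P+r$, with no assumption on interior lattice points (Theorem~\ref{thm:lower}).

In Section~\ref{sec:hadwiger} we show that the theorem is best possible up to an explicit sharpening of the second and third coefficients. This gives the complete list of linear inequalities valid for relatively open lattice polytopes in all positive even ranks (Theorem~\ref{thm:all}). For matrices, it gives a counterpart to the theorem of Jochemko and Sanyal (Theorem~\ref{thm:hadwiger}).

\begin{thm*}
Let $d\ge2$. The $\GL_d(\Z)$ equivariant, translation covariant valuations $\poly\to\TT^2$ that are positive semidefinite on all relatively open lattice polytopes form a simplicial cone. Its generators are
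\[
f_1^2,\qquad f_2^2-2f_1^2,\qquad 2f_3^2-3f_2^2+6f_1^2,\qquad f_4^2,\ \dots,\ f_{d+2}^2 .
\]
\end{thm*}

In Section~\ref{sec:further} we return to the two conjectures of \cite{BJS}. The first holds for the second dilate of every lattice polytope, while the second fails for a triangle. We close with more general weights and an open question.

\section{Discrete moment tensors}

We use standard facts on lattice polytopes and triangulations; see \cite{BR,DRS}. We identify $T\in\TT^r$ with the form $T[v]=T(v,\dots,v)$ of degree $r$ in $v\in\R^d$. The symmetric product of tensors then becomes the product of forms, and $x^r[v]=(x\cdot v)^r$. Following \cite{BJS}, we call $T$ \textbf{positive semidefinite} if $T[v]\ge0$ for all $v$. We write $T\succeq T'$ if $T-T'$ is positive semidefinite.

For $P\in\poly$, let $\CC_r(P)\subseteq\TT^r$ be the set of finite nonnegative linear combinations of the tensors
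\begin{equation}\label{eq:gens}
x^{r-2p}\,b_1^2\cdots b_p^2,\qquad 0\le p\le r/2,\quad x\in P,\quad b_1,\dots,b_p\in\R^d .
\end{equation}
Thus $\CC_0(P)=\R_{\ge0}$ and $b^2\,\CC_{r-2}(P)\subseteq\CC_r(P)$. For even $r$, every element of $\CC_r(P)$ is a sum of squares. If a continuous function on a compact domain takes values in $\CC_r(P)$, then its integral lies in $\CC_r(P)$, because the convex hull of its image is compact.

A \textbf{partial complex} is a finite disjoint union of relatively open lattice simplices. By triangulating, we see that $P$, $P^o$ and the relative boundary $\partial P$ are partial complexes. So is $P\setminus Q$ for a lattice polytope $Q\subseteq P$: if the vertices of $Q$ are placed first, the placing triangulation of $P$ contains a triangulation of $Q$ as a subcomplex. Every lattice polytope also has a triangulation that uses all of its lattice points. The simplices of such a triangulation are \textbf{empty}, that is, their only lattice points are their vertices.

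We will need two known results. The first is the reciprocity theorem of Ludwig and Silverstein, which we state for generating functions.

\begin{thm}[{\cite[Theorem 2]{LS}}]\label{thm:rec}
If $P\in\poly$ has dimension $d$, then
\[
\sum_{n\ge1}\OL^r(nP^o)\,t^n\ =\ \frac{t^{d+r+1}h^r_P(1/t)}{(1-t)^{d+r+1}} .
\]
\end{thm}

The second concerns the complete homogeneous symmetric polynomial $H_r$ of degree $r$.

\begin{thm}[Hunter \cite{Hunter}]\label{thm:hunter}
For even $r$ and real $a_1,\dots,a_D$,
\[
H_r(a_1,\dots,a_D)\ \ge\ \frac{(a_1^2+\dots+a_D^2)^{r/2}}{2^{r/2}\,(r/2)!} .
\]
\end{thm}

\section{$f^r$-tensors}\label{sec:f}

For a partial complex $X$ and $r,i\ge1$, set
\[
f_i^r(X)\ =\ \sum_{n=1}^i(-1)^{i-n}\binom in\OL^r(nX).
\]
These tensors are additive on disjoint unions, and binomial inversion gives $\OL^r(nX)=\sum_{i\ge1}f_i^r(X)\binom ni$. Throughout, the variables $t$ and $u$ are related by
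\[
u\ =\ \frac{t}{1-t},\qquad 1+u\ =\ \frac1{1-t}.
\]
Since $\sum_n\binom nit^n=(1+u)u^i$, we have
\begin{equation}\label{eq:f}
\sum_{n\ge1}\OL^r(nX)\,t^n\ =\ (1+u)\sum_{i\ge1}f_i^r(X)\,u^i .
\end{equation}
For a $d$-dimensional lattice polytope, a comparison with \eqref{eq:h} yields
\begin{equation}\label{eq:fh}
f_i^r(P)\ =\ \sum_{j=1}^i\binom{d+r-j}{i-j}h_j^r(P),\qquad 1\le i\le d+r.
\end{equation}

\subsection{Half-open simplices}

We treat all ranks at once by working in the commutative ring $\prod_{r\ge0}\TT^r[u]$. Its elements are formal sums $W=\sum_r[W]_r$, where $[W]_r$ is a polynomial in $u$ with coefficients in $\TT^r$. For $a\in\R^d$, put $e^a=\sum_ra^r/r!$ and
\[
G(a)\ =\ \frac{1}{1-u(e^a-1)},\qquad F(a)\ =\ e^a\,G(a).
\]
Both have rank zero part $1$. Hence their logarithms and real powers are well defined, and in each rank they depend polynomially on $a$. As power series in $t$,
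\begin{equation}\label{eq:rays}
(1+u)G(a)\ =\ \sum_{m\ge0}e^{ma}t^m,\qquad uF(a)\ =\ \sum_{m\ge1}e^{ma}t^m ,
\end{equation}
and therefore
\begin{equation}\label{eq:split}
(1+u)G(a)\ =\ 1+uF(a).
\end{equation}

Let $S$ be a lattice simplex with vertices $v_1,\dots,v_D$ and let $I\subseteq\{1,\dots,D\}$. The \textbf{half-open simplex} $S^\ast$ consists of the points of $S$ whose $j$-th barycentric coordinate is positive for all $j\in I$. The extreme choices of $I$ give $S$ and $S^o$. Let $\Lambda(S^\ast)$ be the finite set of all $\lambda\in\R^D$ such that $\sum_j\lambda_j(v_j,1)\in\Z^{d+1}$, with $0<\lambda_j\le1$ for $j\in I$ and $0\le\lambda_j<1$ for $j\notin I$. The \textbf{height} $|\lambda|=\sum_j\lambda_j$ is an integer between $0$ and $D$. The usual tiling of the cone over $S^\ast$ by parallelepipeds gives, for $r\ge1$,
\begin{equation}\label{eq:tiling}
\sum_{n\ge1}\OL^r(nS^\ast)\,t^n\ =\ \sum_{\lambda\in\Lambda(S^\ast)}\ \sum_{m\in\N^D}\Big(\sum_j(\lambda_j+m_j)v_j\Big)^rt^{|\lambda|+|m|}.
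\end{equation}

\begin{lemma}\label{lem:simplex}
For $r\ge1$ we have $\sum_{n\ge1}\OL^r(nS^\ast)\,t^n=r!\sum_{\lambda\in\Lambda(S^\ast)}[W_\lambda]_r$, where
\[
W_\lambda\ =\ u^{|\lambda|}(1+u)^{D-|\lambda|}\prod_{j=1}^DF(v_j)^{\lambda_j}\,G(v_j)^{1-\lambda_j}.
\]
The polynomial $[W_\lambda]_r$ has degree at most $D+r$ in $u$, and its coefficient of $u^{D+r}$ is $H_r(v_1,\dots,v_D)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rays}, the inner sum in \eqref{eq:tiling} is $r!$ times the rank $r$ part of
\[
t^{|\lambda|}(1+u)^D\prod_je^{\lambda_jv_j}G(v_j).
\]
This equals $W_\lambda$, because $t(1+u)=u$ and $e^{\lambda_jv_j}G(v_j)=F(v_j)^{\lambda_j}G(v_j)^{1-\lambda_j}$. The rank $s$ part of $e^{\lambda_jv_j}G(v_j)=e^{\lambda_jv_j}\sum_mu^m(e^{v_j}-1)^m$ is $u^sv_j^s$ plus terms of lower degree in $u$. This proves the last statement.
\end{proof}

In particular, $f_i^r(X)=0$ for $i>\dim X+r$.

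\subsection{Averaging}

Our induction needs a larger class of series than the $W_\lambda$. Let $P\in\poly$ and let $k\ge1$ and $l\ge0$ be integers. A \textbf{product of type $(k,l)$ on $P$} is a series
\begin{equation}\label{eq:product}
W\ =\ u^k(1+u)^l\prod_iF(a_i)^{\lambda_i}\prod_jG(a_j')^{\mu_j}
\end{equation}
with finitely many points $a_i,a_j'\in P$ and real exponents $\lambda_i,\mu_j\ge0$ such that
\[
\sum_i\lambda_i\ =\ k,\qquad\sum_j\mu_j\ =\ l .
\]
To \textbf{average the $F$-factors} of $W$ is to replace them by $F(\bar a)^k$, where $\bar a=\frac1k\sum_i\lambda_ia_i$. If $l>0$, averaging the $G$-factors is defined in the same way. Since $P$ is convex, both operations yield a product of the same type on $P$.

The next lemma is the key step. For the leading coefficient, it expresses the Schur convexity of $H_r$ for even $r$ (see \cite{MP,Tao}). The point here is that it controls all coefficients at once.

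\begin{lemma}\label{lem:average}
Let $W$ be a product of type $(k,l)$ on $P$, and let $W'$ arise from $W$ by averaging the $F$-factors or the $G$-factors. Then $W-W'$ is a finite sum of series
\[
\int_0^1\!\!\int_0^sb^2\,W''(s,s')\,ds'\,ds ,
\]
where $b\in\R^d$ and each $W''(s,s')$ is a product of type $(k+1,l+1)$ on $P$. In every rank, $W''(s,s')$ depends polynomially on $s$ and $s'$.
\end{lemma}

\begin{proof}
Let $\partial_c$ denote the derivative with respect to $a$ in the direction $c\in\R^d$. From the definitions and \eqref{eq:split},
\[
\partial_c\log G(a)\ =\ c\,uF(a),\qquad \partial_c\log F(a)\ =\ c\,\big(1+uF(a)\big)\ =\ c\,(1+u)G(a).
\]
Thus $\partial_cF(a)=c\,(1+u)F(a)G(a)$. As $\log F(a)-\log G(a)=a$ is linear, we obtain
\begin{equation}\label{eq:second}
\partial_c^2\log F(a)\ =\ \partial_c^2\log G(a)\ =\ c^2\,u(1+u)F(a)G(a).
\end{equation}

Suppose that the $F$-factors are averaged. Put $c_i=a_i-\bar a$ and $a_i(s)=\bar a+sc_i$, which lies in $P$ for $0\le s\le1$. Let $W(s)$ be the product \eqref{eq:product} with each $a_i$ replaced by $a_i(s)$, so that $W(1)=W$ and $W(0)=W'$. Then
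\[
\frac{d}{ds}W(s)\ =\ \varphi'(s)\,W(s),\qquad\text{where}\quad\varphi(s)\ =\ \sum_i\lambda_i\log F(a_i(s)).
\]
Since $\sum_i\lambda_ic_i=0$, we have $\varphi'(0)=0$. Hence $\varphi'(s)=\int_0^s\varphi''(s')\,ds'$, and \eqref{eq:second} gives
\[
W-W'\ =\ \sum_i\int_0^1\!\!\int_0^s\lambda_ic_i^2\cdot u(1+u)\,F(a_i(s'))\,G(a_i(s'))\,W(s)\,ds'\,ds .
\]
The factor following $\lambda_ic_i^2$ is a product of type $(k+1,l+1)$ on $P$, and we take $b=\sqrt{\lambda_i}\,c_i$. By \eqref{eq:second}, the same computation applies to the $G$-factors.
\end{proof}

\section{Positivity for $f^r$-vectors}\label{sec:pos}

We first explain why we leave the $h^\ast$-basis. In view of \cite{HWY}, one might hope that a bounded dilation makes all $h^r$-tensors positive semidefinite. It does not.

\begin{ex}\label{ex:dilate}
Fix an integer $K\ge1$. Let $r$ be a large multiple of $2K$, let $d=(6r+3)^K$ and let $M\ge2$. Consider $P=\conv\{0,w_1,\dots,w_d\}$, where $w_j=e_j$ for $j\ne2r$ and
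\[
w_{2r}\ =\ Me_{2r}+e_1-e_2+\dots+e_{2r-1}.
\]
Then $|\Lambda(P)|=M$. The nonzero elements of $\Lambda(P)$ have alternating entries $1-\frac iM$ and $\frac iM$ at $w_1,\dots,w_{2r}$ and vanish elsewhere, so they have height $r$. Choose $v$ with $w_j\cdot v=1$ for $j\le2r$ and $w_j\cdot v=-r/K$ for $j>2r$. By \eqref{eq:tiling},
\[
\OL^r(nP)[v]\ =\ (M-1)\,q(n)+q_0(n),
\]
where $q$ and $q_0$ do not depend on $M$. Here $q(n)=0$ for $n<r$ and $q(r)=r^r$.

The value $q(r+K)$ is a sum over multisets of $K$ vertices. At most $(2r+1)^K$ of these avoid all $w_j$ with $j>2r$, and each contributes at most $(r+K)^r$. Every other multiset contributes at most $(r-r/K+K)^r$. Hence, for large $r$,
\[
q(r+K)/r^r\ \le\ (2r+1)^Ke^K+(d+1)^Ke^{K-r/K}\ <\ d+r+1 .
\]
It follows that
\[
h^r_{r/K+1}(KP)[v]\ =\ (M-1)\big(q(r+K)-(d+r+1)\,r^r\big)+O(1)
\]
is negative as $M\to\infty$.
\end{ex}

The $f^r$-tensors behave differently. The following is our main result.

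\begin{thm}\label{thm:main}
Let $r\ge1$ and let $X$ be a partial complex contained in $P\in\poly$. Then $f_i^r(X)\in\CC_r(P)$ for all $i$. In particular, if $r$ is even, then every $f_i^r(X)$ is a sum of squares.
\end{thm}

Let $\KK_r$ be the convex cone of polynomials $(1+u)\sum_{i\ge0}T_iu^i$ with all $T_i\in\CC_r(P)$. We prove a statement about arbitrary products.

\begin{prop}\label{prop:main}
Let $W$ be a product of type $(k,l)$ on $P$ and let $r\ge0$. If $r+l\ge1$, then $[W]_r\in\KK_r$.
\end{prop}

\begin{proof}
We use induction on $r$, for all types simultaneously. If $r=0$, then $l\ge1$ and $[W]_0=u^k(1+u)^l\in\KK_0$.

Let $r\ge1$. We claim that $[W]_r-[W']_r\in\KK_r$ whenever $W'$ arises from a product $W$ by averaging. For $r=1$, the difference vanishes by Lemma~\ref{lem:average}. For $r\ge2$, it is a sum of integrals of polynomials $b^2[W'']_{r-2}$, where $W''$ has type $(k+1,l+1)$. As $l+1\ge1$, the induction hypothesis gives $[W'']_{r-2}\in\KK_{r-2}$. The integrands, and hence the integrals, lie in $\KK_r$. This proves the claim. It therefore suffices to prove the proposition for $W'$ in place of $W$.

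If $l>0$, we average the $G$-factors. By \eqref{eq:split}, the result is
\[
u^k\big((1+u)G(a')\big)^l\prod_iF(a_i)^{\lambda_i}\ =\ \sum_{j=0}^l\binom lj\,u^{k+j}F(a')^j\prod_iF(a_i)^{\lambda_i}
\]
for some $a'\in P$. This is a positive combination of products of types $(k+j,0)$, so we may assume $l=0$.

Now we average the $F$-factors. By \eqref{eq:rays}, the result is
\[
\big(uF(x)\big)^k\ =\ \sum_{n\ge1}\binom{n-1}{k-1}e^{nx}\,t^n
\]
for some $x\in P$. Its rank $r$ part is
\[
\frac{x^r}{r!}\sum_{n\ge1}n^r\binom{n-1}{k-1}t^n\ =\ \frac{k\,x^r}{r!}\sum_{n\ge1}n^{r-1}\binom nk\,t^n .
\]
The identity $n\binom ni=i\binom ni+(i+1)\binom n{i+1}$ shows that $n^{r-1}\binom nk$ is a nonnegative combination of the polynomials $\binom ni$. Since $\sum_n\binom nit^n=(1+u)u^i$ and $x^r\in\CC_r(P)$, this rank $r$ part lies in $\KK_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By additivity, we may assume that $X=S^o$ for a lattice simplex $S\subseteq P$ with $D$ vertices. Every $\lambda\in\Lambda(S^o)$ has positive integer height, so $W_\lambda$ is a product of type $(|\lambda|,D-|\lambda|)$ on $P$. By Lemma~\ref{lem:simplex} and Proposition~\ref{prop:main}, the series $\sum_{n\geq 1}\OL^r(nX)t^n$ lies in $\KK_r$. The theorem follows from \eqref{eq:f}.
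\end{proof}

Next we record the consequences for inclusions and for $h^r$-tensors. The third statement transfers Breuer's inequalities to every even rank.

\begin{cor}\label{cor:main}
Let $r\ge2$ be even.
\begin{enumerate}[\rm(i)]
\item If $Q\subseteq P$ are lattice polytopes, then $f_i^r(P)-f_i^r(Q)$ is a sum of squares.
\item If $P\in\poly$ has dimension $d$, then for $1\le i\le d+r$,
\[
0\ \preceq\ \sum_{j=1}^i\binom{d+r-j}{i-j}h^r_{d+r+1-j}(P)\ \preceq\ \sum_{j=1}^i\binom{d+r-j}{i-j}h^r_j(P).
\]
\item If an inequality $\sum_{n=1}^m\gamma_n\OL^0(nX)\ge0$ holds for all partial complexes in all dimensions, then $\sum_{n=1}^m\gamma_n\OL^r(nX)$ is a sum of squares for every partial complex $X$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem~\ref{thm:main} to $P\setminus Q$. By Theorem~\ref{thm:rec} and \eqref{eq:fh}, the two sums in (ii) are $f_i^r(P^o)$ and $f_i^r(P)$, and their difference is $f_i^r(\partial P)$. In (iii), the open unimodular simplex of dimension $i$ shows that $\sum_n\gamma_n\binom{n-1}i\ge0$. With $f_0^r=0$, we have
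\[
\OL^r(nX)\ =\ \sum_{i\ge0}\big(f_i^r(X)+f_{i+1}^r(X)\big)\binom{n-1}i\qquad\text{for }n\ge1,
\]
and the statement follows.
\end{proof}

The identities
\begin{align*}
h_P^r(t)\ &=\ \sum_if_i^r(P)\,t^i(1-t)^{d+r-i},\\
t^{d+r+1}h_P^r(1/t)\ &=\ \sum_if_i^r(P^o)\,t^i(1-t)^{d+r-i}
\end{align*}
show that, for even $r\ge 2$, the tensor $h^r_P(t)$ is a sum of squares for every $t\ge0$. For these weights, Theorem~\ref{thm:main} thus refines the pointwise nonnegativity proved in \cite{Bajo} to a coefficientwise certificate.

We end this section with the lower bound theorem. Note that $f_1^r(P)=h_1^r(P)=\OL^r(P)$. We write $\genfrac\{\}{0pt}{}{r}{i}$ for the Stirling numbers of the second kind.

\begin{thm}\label{thm:lower}
Let $r\ge2$ be even and let $P\in\poly$ have dimension $d$. Then
\begin{align*}
f_i^r(P)\ &\succeq\ i!\,\genfrac\{\}{0pt}{}{r}{i}\,\OL^r(P)&&\text{for }1\le i\le r,\\
f_i^r(P)\ &\succeq\ (r-1)!!\,\binom d{i-r}\OL^r(P)&&\text{for }r\le i\le d+r.
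\end{align*}
In particular, $f_i^r(P)\succeq f_1^r(P)$ for $1\le i\le d+r$, and these tensors are positive definite.
\end{thm}

\begin{proof}
Take a triangulation $\mathcal T$ of $P$ that uses all lattice points. Then $f_i^r(P)=\sum_{S\in\mathcal T}f_i^r(S^o)$, and by Theorem~\ref{thm:main} we may discard any summands. Keeping only the vertices gives the first bound, as $n^r=\sum_ii!\genfrac\{\}{0pt}{}{r}{i}\binom ni$.

For the second, keep the simplices $S$ of dimension $i-r$. Let $a_1,\dots,a_D$ be the values of $x\mapsto x\cdot v$ at the vertices of such a simplex. By Lemma~\ref{lem:simplex} and Theorem~\ref{thm:hunter},
\[
f_i^r(S^o)[v]\ =\ |\Lambda(S^o)|\,r!\,H_r(a_1,\dots,a_D)\ \ge\ (r-1)!!\sum_ja_j^r .
\]
Every lattice point of $P$ is a vertex of a $d$-simplex of $\mathcal T$, and hence of at least $\binom d{i-r}$ simplices of dimension $i-r$. Summing over $S$ gives the bound. Finally, $\OL^r(P)$ is positive definite because the lattice points of $P$ span $\R^d$.
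\end{proof}

\section{A discrete Hadwiger theorem}\label{sec:hadwiger}

The inequalities $f_2^r\succeq0$ and $f_3^r\succeq0$ can be improved. For a partial complex $X$, define
\begin{align*}
g_1^r(X)\ &=\ \OL^r(X),\\
g_2^r(X)\ &=\ \OL^r(2X)-4\OL^r(X),\\
g_3^r(X)\ &=\ 2\OL^r(3X)-9\OL^r(2X)+18\OL^r(X),
\end{align*}
and $g_i^r(X)=f_i^r(X)$ for $i\ge4$. Equivalently, $g_2^r=f_2^r-2f_1^r$ and $g_3^r=2f_3^r-3f_2^r+6f_1^r$. We will see that no further improvement holds in all even ranks.

\begin{lemma}\label{lem:g}
For even $r\ge2$ and every partial complex $X$, all $g_i^r(X)$ are positive semidefinite.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, only $i=2,3$ remain. After subdividing, we may assume that $X=S^o$ for an empty simplex $S$. If $S=\{x\}$, then
\[
g_2^r(X)\ =\ (2^r-4)\,x^r,\qquad g_3^r(X)\ =\ (2\cdot3^r-9\cdot2^r+18)\,x^r,
\]
and both scalar factors are nonnegative for even $r\ge2$.

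Otherwise $\OL^r(X)=0$, so $g_2^r(X)\succeq0$, and every $\lambda\in\Lambda(S^o)$ has height at least $2$. By \eqref{eq:tiling}, elements of height at least $3$ contribute nonnegatively to $g_3^r(X)[v]$. Let $|\lambda|=2$, and put $a_j=v_j\cdot v$ and $c=\sum_j\lambda_ja_j$. The contribution of $\lambda$ is $2\sum_j(c+a_j)^r-9c^r$. By Jensen's inequality,
\[
2\sum_j(c+a_j)^r\ \ge\ 2\sum_j\lambda_j(c+a_j)^r\ \ge\ 4\,(3c/2)^r\ \ge\ 9c^r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:test}
Let $d\ge2$ and $1\le i\le d+2$. There are a unimodular simplex $S\subset\R^d$ and a vector $v$ such that $g_i^2(S^o)[v]>0$ and $g_j^2(S^o)[v]=0$ for all $j\ne i$.
\end{lemma}

\begin{proof}
Write $q(n)=\OL^2(nS^o)[v]$ and $v=e_1+e_2$ or $v=e_1-e_2$ as specified below. For $i=1$, take $S=\{e_1\}$ and $v=e_1+e_2$, so that $q(n)=n^2$. For $i=2$, take $S=\conv\{e_1,e_2\}$ and the same $v$, so that $q(n)=n^2(n-1)$.

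For $i\ge3$, let $S$ be the convex hull of the first $i-1$ points in the list $e_1,\dots,e_d,0$, and let $v=e_1-e_2$. If $i=3$, then
\[
q(n)\ =\ \sum_{m=1}^{n-1}(2m-n)^2\ =\ 2\binom n3 .
\]
Every further vertex is orthogonal to $v$ and multiplies the generating series by $t/(1-t)$. Hence $q(n)=2\binom ni$. In all three cases the statement follows by substitution.
\end{proof}

Together, the lemmas determine every linear inequality that holds for relatively open polytopes regardless of dimension and rank. Rank two turns out to be the extremal case.

\begin{thm}\label{thm:all}
Let $\gamma_1,\dots,\gamma_m\in\R$ and $\OZ^r(X)=\sum_{n=1}^m\gamma_n\OL^r(nX)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\OZ^r(P^o)\succeq0$ for every even $r\ge2$ and every lattice polytope $P$ in every dimension.
\item $\OZ^2(S^o)\succeq0$ for every unimodular simplex $S$ in every dimension.
\item There are $c_1,\dots,c_m\ge0$ such that $\OZ^r=c_1g_1^r+\dots+c_mg_m^r$ for all $r\geq 1$.
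\end{enumerate}
\end{thm}

\begin{proof}
The tensors $g_i^r(X)$ arise from the $\OL^r(nX)$ by an invertible triangular transformation that does not depend on $r$. Hence $\OZ^r=\sum_ic_ig_i^r$ with real $c_i$ independent of $r$. If (ii) holds, then Lemma~\ref{lem:test} gives $c_i\ge0$. Lemma~\ref{lem:g} shows that (iii) implies (i), and (ii) is a special case of (i).
\end{proof}

We now turn to valuations. A map $\OZ\colon\poly\to\TT^2$ is a \textbf{valuation} if $\OZ(P)+\OZ(Q)=\OZ(P\cup Q)+\OZ(P\cap Q)$ whenever all four sets are lattice polytopes. It is \textbf{$\GL_d(\Z)$ equivariant} if $\OZ(\phi P)[v]=\OZ(P)[\phi^tv]$ for all $\phi\in\GL_d(\Z)$. It is \textbf{translation covariant} if there are maps $\OZ_j\colon\poly\to\TT^j$ with
\[
\OZ(P+x)\ =\ \OZ(P)+\OZ_1(P)\,x+\OZ_0(P)\,x^2\qquad\text{for all }x\in\Z^d.
\]
In analogy with \cite{JS}, we call $\OZ$ \textbf{combinatorially positive} if
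\[
\OZ(P^o)\ :=\ \sum_{E}(-1)^{\dim P-\dim E}\,\OZ(E)\ \succeq\ 0
\]
for all $P\in\poly$, where $E$ ranges over the nonempty faces of $P$. For the valuations $P\mapsto\OL^2(nP)$, this agrees with our earlier use of $P^o$.

Jochemko and Sanyal showed that the combinatorially positive real-valued valuations that are invariant under $\GL_d(\Z)$ and lattice translations are the nonnegative combinations of the $f^\ast$-coefficients. For matrices, the underlying vector space is known.

\begin{thm}[{\cite[Theorem 4]{LS}; see \cite{FLR} for $d=2$}]\label{thm:LS}
For $d\ge2$, the $\GL_d(\Z)$ equivariant, translation covariant valuations $\poly\to\TT^2$ are exactly the linear combinations of the coefficients of $n,n^2,\dots,n^{d+2}$ in $\OL^2(nP)$.
\end{thm}

\begin{thm}\label{thm:hadwiger}
Let $d\ge2$. A map $\OZ\colon\poly\to\TT^2$ is a $\GL_d(\Z)$ equivariant, translation covariant and combinatorially positive valuation if and only if
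\[
\OZ\ =\ c_1g_1^2+\dots+c_{d+2}\,g_{d+2}^2
\]
with $c_1,\dots,c_{d+2}\ge0$. The $c_i$ are unique, and every such valuation is monotone under inclusion.
\end{thm}

\begin{proof}
The maps $g_1^2,\dots,g_{d+2}^2$ span the space in Theorem~\ref{thm:LS}. By Lemma~\ref{lem:test}, they are linearly independent, and a combinatorially positive combination has nonnegative coefficients. The converse follows from Lemma~\ref{lem:g}. The same lemma, applied to $P\setminus Q$, gives monotonicity.
\end{proof}

\section{Further results and outlook}\label{sec:further}

By Example~\ref{ex:dilate}, no dilation factor makes the $h^r$-tensors positive semidefinite in all even ranks. In rank two, the setting of \cite[Conjecture 6.1]{BJS}, the factor $2$ suffices.

\begin{prop}
Let $P\in\poly$ have dimension $d\ge1$. Then the coefficients of $(1+t)^{d-1}h^2_P(t)$ are positive semidefinite, and so are the $h^2$-tensors of $2P$.
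\end{prop}

\begin{proof}
Put $D=d+1$. By \cite{KV}, $P$ is a disjoint union of half-open lattice simplices with $D$ vertices. For one of them and $\lambda\in\Lambda(S^\ast)$, set $a_j=v_j\cdot v$ and
\[
c\ =\ \sum_j\lambda_ja_j,\qquad c'\ =\ \sum_j(1-\lambda_j)a_j,\qquad\sigma\ =\ \sum_ja_j^2 .
\]
We have $\log G(a)=ua+\frac12u(1+u)a^2+\cdots$. So by Lemma~\ref{lem:simplex}, $\lambda$ contributes $t^{|\lambda|}\big((c+c't)^2+\sigma t\big)$ to $h^2_P(t)[v]$. For $p+q=D$, the coefficient of $t^p$ in $(1+t)^{D-2}\big((c+c't)^2+\sigma t\big)$ is a positive multiple of
\begin{multline*}
q(q-1)c^2+pq\,(2cc'+\sigma)+p(p-1)c'^2\\
=\ \Big(1-\frac1D\Big)(qc+pc')^2+pq\Big(\sigma-\frac{(c-c')^2}{D}\Big).
\end{multline*}
This is nonnegative by the Cauchy--Schwarz inequality, since $c-c'=\sum_j(2\lambda_j-1)a_j$ and $|2\lambda_j-1|\le1$. The second statement follows because $h^2_{2P}(t^2)$ is the even part of $(1+t)^{d+3}h^2_P(t)$.
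\end{proof}

Conjecture 6.2 of \cite{BJS} predicts that $h_i^2(P)\succeq h_1^2(P)$ for $1\le i\le d+1$ whenever $P$ has an interior lattice point. In contrast to Theorem~\ref{thm:lower}, this fails in the plane.

\begin{ex}
Let $P=\conv\{(1,1),(0,-1),(2,-1)\}$ and $v=(1,3)$. The only interior lattice point of $P$ is $(1,0)$. On the lattice points of $P$, the function $x\cdot v$ takes the values $4,1,-1,-2,-3$. On those of $2P^o$ it takes the values $5,2,0,-1,-2$. By Theorem~\ref{thm:rec},
\[
h_3^2(P)[v]\ =\ \OL^2(2P^o)[v]-5\OL^2(P^o)[v]\ =\ 29\ <\ 31\ =\ h_1^2(P)[v].
\]
\end{ex}

The description \eqref{eq:gens} of the cone in Theorem~\ref{thm:main} also has consequences for weighted Ehrhart polynomials in the sense of \cite{Bajo}. A form $w$ of degree $r$ defines a linear functional on $\TT^r$ that sends $x^r$ to $w(x)$. It sends $x^{r-2p}b_1^2\cdots b_p^2$ to $\frac{(r-2p)!}{r!}\,\partial_{b_1}^2\cdots\partial_{b_p}^2w(x)$. This gives the following.

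\begin{cor}
Let $w$ be a form of degree $r\ge1$ such that $\partial_{b_1}^2\cdots\partial_{b_p}^2w\ge0$ on $P\in\poly$ for all $p\ge0$ and all $b_1,\dots,b_p\in\R^d$. Then, for every partial complex $X\subseteq P$, the polynomial $\sum_{x\in nX\cap\Z^d}w(x)$ has nonnegative coefficients in the basis $\binom ni$.
\end{cor}

The hypothesis holds for all sums of $r$-th powers of linear forms with $r$ even. It also holds for every convex quartic form $w$, since then $w$ is nonnegative and each $\partial_b^2w$ is a positive semidefinite quadratic form. Nonnegativity of $w$ alone is not enough. For $w=(2x_1-x_2)^2(x_1-2x_2)^2$ and the open segment from $e_1$ to $e_2$, the coefficient of $\binom n3$ is $-3$.

Theorem~\ref{thm:all} describes the inequalities common to all positive even ranks, and Theorem~\ref{thm:hadwiger} those of rank two in a fixed dimension. A single rank $r\ge4$ admits further inequalities, such as $\OL^r(2X)\succeq2^r\OL^r(X)$, and we have not determined all of them. In ranks zero and two, it is enough to test positivity on unimodular simplices.

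\begin{ques}
Let $r\ge4$ be even. If a linear combination of $f_1^r,\dots,f^r_{d+r}$ is positive semidefinite on all relatively open unimodular simplices in $\R^d$, is it positive semidefinite on all relatively open lattice polytopes in $\R^d$?
\end{ques}

\end{document}
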